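\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\Sig}{\mathcal S}
\newcommand{\Lum}{\mathcal L}

\begin{document}

\title{\bf A mass peak in Higgs production from sterile neutrinos\\ at multi-TeV lepton colliders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A heavy neutrino produced in lepton collisions can decay into a Higgs boson and a light neutrino. Two neutrinos then escape, and this mono-Higgs signal has so far been treated as a broad excess. We show that it contains a mass peak. For a heavy neutrino mass $M\gg m_W$, the signal lies on two straight ridges of relative width $m_W/M$ in the plane of Higgs energy and longitudinal momentum. We derive the line shape and, at tree level and leading power, the optimal sensitivity of the channel in closed form. At fixed luminosity and $M/\sqrt s$, the limit on the squared mixing falls as $M^{-3/2}$, compared with $M^{-1}$ for fixed cuts. At 3~TeV the optimal limit is 2.4--2.6 times stronger than the one from the cuts of the most recent mono-Higgs study, and about twice as strong with a 3\% energy resolution. At a 10~TeV muon collider the parton-level $2\sigma$ reach is $|\theta_\mu|^2=(1.4\text{--}4.7)\times10^{-7}$ for $M=3$--$7$~TeV. The peak also measures $M$ and separates Dirac from Majorana neutrinos with at least half the significance of the signal.
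\end{abstract}

\section{Introduction}

Sterile neutrinos can explain the light neutrino masses and still be within the reach of colliders, if an approximate lepton number protects these masses. The heavy mass eigenstate $N$ may then have a sizeable Yukawa coupling, and the process
\begin{equation}
\ell^-\ell^+\to N\bar\nu\to h\,\nu\bar\nu ,\qquad \ell=e,\mu,
\end{equation}
adds to Higgs production. This signal was proposed in ref.~\cite{AF} and analysed by Antusch, Cazzato and Fischer \cite{ACF}, see also \cite{ACF2}. For $\sqrt s=240$--$500$~GeV they found a $1\sigma$ sensitivity to the electron-flavour coupling of about $5\times10^{-3}$, and observed that higher energies are favourable.

The channel was extended to $\sqrt s=3$~TeV in ref.~\cite{Das}. The strongest mono-Higgs projection known to us is that of Liu and Lian \cite{LL}, with a $2\sigma$ limit $|\theta_e|^2<5.1\times10^{-6}$ for $M=2$~TeV and $3~{\rm ab}^{-1}$. Both studies count Higgs jets above a threshold in transverse momentum. Other multi-TeV studies use $N\to\ell W$ \cite{MRZ1,MRZ2,Kwok,LLL}, and reach $10^{-7}$--$10^{-6}$ at a 10~TeV muon collider. That decay is preferred because it is regarded as the only one in which $M$ can be reconstructed \cite{MRZ2}.

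In this article we show that the Higgs momentum alone reconstructs $M$, and we determine how much can be gained from it. Our main result is the optimal significance in eq.~\eqref{eq:main}, together with its extension to a finite energy resolution in eq.~\eqref{eq:res}.

Several ingredients are known. Forward emission of the spectator neutrino underlies the effective $W$ approximation \cite{Dawson}. Excited neutrino masses were reconstructed at HERA by neglecting their transverse momentum \cite{ZEUS}, and a heavy neutrino mass peak with one escaping neutrino was proposed for the LHC in ref.~\cite{Torre}. The Standard Model (SM) Higgs distribution was obtained in refs.~\cite{AMP,KKZ}, and we use the method of optimal observables \cite{Opt}. To our knowledge, the signal line shape, the optimal sensitivity and their consequences are new. All our results are analytic, and no simulation was performed.

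Section~\ref{sec:model} fixes the model. Section~\ref{sec:prod} derives the Higgs distributions. Section~\ref{sec:ana} obtains the sensitivity, first at the parton level and then with a simple detector model. We conclude in section~\ref{sec:concl}.

\section{Sterile neutrinos at the TeV scale}
\label{sec:model}

\subsection{The scenario and its interactions}

We use the symmetry protected seesaw scenario of refs.~\cite{AF,ACF}. In the symmetric limit its two sterile states form a Dirac fermion $N$, with mixing angles $\theta_\alpha=y_{\nu_\alpha}^*v/(\sqrt2M)$. To first order in the mixing,
\begin{equation}
\mathcal L_{\rm int}=\sum_\alpha\theta_\alpha\Big[\frac{g}{\sqrt2}W^-_\mu\bar\ell_\alpha\gamma^\mu P_LN+\frac{g}{2c_W}Z_\mu\bar\nu_\alpha\gamma^\mu P_LN-\frac Mv\,h\,\bar\nu_\alpha P_RN\Big]+{\rm H.c.}
\end{equation}
Let $\theta^2=\sum_\alpha|\theta_\alpha|^2$ and $\Gamma_0=\theta^2M^3/(32\pi v^2)$. The partial width into $h\nu$ is $\Gamma_0(1-m_h^2/M^2)^2$, and the total width is $\Gamma=4\Gamma_0[1+O(m_W^2/M^2)]$. For the mixings of interest $\Gamma/M\lesssim10^{-4}$, so the narrow width approximation applies. We assume that $|\theta_\ell|^2/\theta^2$ is not parametrically small for the beam flavour $\ell$.

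We also treat a single Majorana neutrino with the same mixing, as in ref.~\cite{LL}. It has the same production rate and branching ratios. Its decay into $h\nu$ is isotropic in its rest frame at tree level \cite{BGK}.

\subsection{Input parameters}

We write $m\equiv m_W=80.37$~GeV and take $g^2=4\sqrt2G_Fm^2=0.4262$. We define
\begin{equation}
x=\frac{M^2}{s},\qquad r=1-x,\qquad \gamma_0=\sqrt r\,\frac mM ,
\end{equation}
and the reference cross sections
\begin{equation}
\sigma_W=\frac{g^4}{32\pi m^2}=108.9~{\rm pb},\qquad
\sigma_B=\frac{g^6}{1024\pi^3M^2}=0.949~{\rm fb}\,\Big(\frac{\rm TeV}{M}\Big)^2 .
\end{equation}
The beams are unpolarised. For polarised beams, the integrated luminosity $\Lum$ below is multiplied by $(1-P_{\ell^-})(1+P_{\ell^+})$.

\section{Mono-Higgs production at future lepton colliders}
\label{sec:prod}

We label the momenta as $\ell^-(p_1)\,\ell^+(p_2)\to h(p)\,\nu(k_1)\,\bar\nu(k_2)$, with $p_1$ along the positive $z$ axis. The Higgs momentum is described by
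\begin{equation}
a=\frac{E_h+p_z}{\sqrt s},\qquad b=\frac{E_h-p_z}{\sqrt s},\qquad p_T^2=sab-m_h^2 .
\end{equation}
The missing momentum $Q=k_1+k_2$ has $Q^2=s(1-a-b)+m_h^2$. We also set
\[
A=2p_2\!\cdot\!Q=s(1-a),\qquad B=2p_1\!\cdot\!Q=s(1-b),\qquad \tau_i=2p_i\!\cdot\!k_i .
\]
The flux, spin average and phase space give
\begin{equation}
\frac{d\sigma}{da\,db}=\frac{1}{1024\pi^3}\Big\langle\sum|\mathcal M|^2\Big\rangle ,
\label{eq:ps}
\end{equation}
where the brackets average over the direction of $k_2$ in the rest frame of $Q$. Both amplitudes below contain the spinor structure
\begin{equation}
\mathcal J=[\bar u(k_1)\gamma^\mu P_Lu(p_1)]\,[\bar v(p_2)\gamma_\mu P_Lv(k_2)],\qquad \sum|\mathcal J|^2=4(B-\tau_1)(A-\tau_2).
\end{equation}

By \emph{leading power} we mean the limit $M/m\to\infty$ at fixed $x\in(0,1)$ and $m_h/m$, in a fiducial region
\begin{equation}
a\ge\eta,\qquad b\ge\eta,\qquad 1-a-b\ge\eta,
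\label{eq:fid}
\end{equation}
with fixed $\eta>0$. This region excludes soft and very forward Higgs bosons, and the Higgs strahlung peak at $Q^2=m_Z^2$. In closed formulae we let $\eta\to0$ afterwards.

\subsection{Mono-Higgs production in the SM}

Up to a phase, the $WW$ fusion amplitude is
\begin{equation}
\mathcal M_{WW}=\frac{g^3m}{2}\,\frac{\mathcal J}{(\tau_1+m^2)(\tau_2+m^2)} .
\label{eq:MWW}
\end{equation}
The angular average is carried out in the Appendix. Uniformly in the region \eqref{eq:fid},
\begin{equation}
\frac{d\sigma_{\rm SM}}{da\,db}=\frac{g^6}{1024\pi^3}\,\frac{(2-a-b)\,Q^2}{p_T^4}\,\Big[1+O\Big(\frac{m^2}{s}\ln\frac{s}{m^2}\Big)\Big].
\label{eq:bkg}
\end{equation}
The Higgs strahlung amplitude is of order $g^3m\mathcal J/s^2$ in this region, with no forward enhancement. It only enters the error term.

\subsection{Resonant mono-Higgs production}

The heavy neutrino is produced by $t$-channel $W$ exchange. The chiral projectors select the mass term of its propagator, and for a final $\nu_\alpha$ the amplitude is, up to a phase,
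\begin{equation}
\mathcal M_N=\frac{g^2}{2v}\,\frac{\theta_\alpha\theta_\ell^*\,M^2}{(p+k_1)^2-M^2+iM\Gamma}\,\frac{\mathcal J}{\tau_2+m^2}.
\label{eq:MN}
\end{equation}
This mass term conserves lepton number, so $\mathcal M_N$ does interfere with $\mathcal M_{WW}$, contrary to the argument in ref.~\cite{ACF}. However, the resonant cross section is of order $|\theta_\ell|^2g^4/m^2$, while the interference and the non-unitarity effects are at most of order $|\theta_\ell|^2g^6/m^2$. We drop them together with the loop corrections.

\paragraph{The line shape:} Define $\lambda^2=(a-b)^2+4p_T^2/s$ and
\begin{align}
\Delta&=M^2a+sb-M^2-m_h^2,\\
D&=\big[\Delta-(a-b)m^2\big]^2+4m^2p_T^2\,(r+m^2/s),\\
T&=2rp_T^2-(a-b)\Delta+m^2\lambda^2 .
\end{align}
For any $m_h<M<\sqrt s$, the resonant part of eq.~\eqref{eq:MN} gives
\begin{equation}
\boxed{\;\frac{d\sigma_N}{da\,db}=|\theta_\ell|^2\sigma_W\,\frac{m^2}{s}\,\frac{\Gamma_0}{\Gamma}
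\left[\frac{(A+m^2)(rs+m^2)\,T}{D^{3/2}}-\frac{A+rs+2m^2}{D^{1/2}}+\frac1\lambda\right]}
\label{eq:line}
\end{equation}
for $0\le Q^2\le rs(1-m_h^2/M^2)$, and zero otherwise. The $\bar N$ contribution follows from $a\leftrightarrow b$.

\paragraph{Derivation:} Write $\tau=\tau_2$ and $P=p_1+p_2$. The condition $(P-k_2)^2=M^2$ implies
\begin{equation}
k_2=\frac\tau s\,p_1+\Big(r-\frac\tau s\Big)p_2+k_T,\qquad \vec k_T^{\,2}=\tau\Big(r-\frac\tau s\Big),\qquad B-\tau_1=rs-\tau .
\end{equation}
The condition $k_1^2=0$ reads $2p\cdot(P-k_2)=M^2+m_h^2$, which is
\begin{equation}
\Delta=(b-a)\,\tau-2\,\vec p_T\!\cdot\vec k_T .
\label{eq:Delta}
\end{equation}
The upper limit on $Q^2=2k_1\cdot k_2$ is reached for back-to-back neutrinos in the rest frame of $N$.

In the rest frame of $Q$, the invariant $(P-k_2)^2$ is linear in the cosine of the angle between $\vec k_2$ and $\vec P$, and covers an interval of length $s\lambda$. The squared propagator becomes $\pi\delta((P-k_2)^2-M^2)/(M\Gamma)$. It therefore leaves a factor $\pi/(M\Gamma s\lambda)$ and an average over the azimuth $\varphi$ around $\vec P$, with $\tau=\tau_0+\hat\tau\cos\varphi$.

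At the extremes of $\tau$, the vectors $\vec k_T$ and $\vec p_T$ are collinear. By eq.~\eqref{eq:Delta}, the values $\tau_0\pm\hat\tau$ thus solve $[\Delta+(a-b)\tau]^2=4p_T^2\tau(r-\tau/s)$. Hence
\begin{equation}
\lambda^2\tau_0=2rp_T^2-(a-b)\Delta,\qquad \lambda^2(\tau_0^2-\hat\tau^2)=\Delta^2 .
\end{equation}
It follows that $\lambda^2[(\tau_0+m^2)^2-\hat\tau^2]=D$ and $\lambda^2(\tau_0+m^2)=T$, so the azimuthal averages are
\begin{equation}
\Big\langle\frac1{\tau+m^2}\Big\rangle_\varphi=\frac{\lambda}{D^{1/2}},\qquad
\Big\langle\frac1{(\tau+m^2)^2}\Big\rangle_\varphi=\frac{\lambda T}{D^{3/2}} .
\end{equation}
Expanding $(rs-\tau)(A-\tau)$ in powers of $\tau+m^2$ and using eq.~\eqref{eq:ps} gives eq.~\eqref{eq:line}.

For a Majorana neutrino, the factor $A-\tau=2p_2\cdot k_1$ is replaced by its average over the decay angles, $\frac12(1-m_h^2/M^2)(s-\tau)$. In eq.~\eqref{eq:line} one then replaces $A$ by $s$ and multiplies by $\frac12(1-m_h^2/M^2)$.

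\subsection{The mass peak}

The distribution \eqref{eq:line} peaks along $\Delta=0$, which is a straight line in the $(E_h,p_z)$ plane. Equivalently, it peaks at $M_{\rm rec}=M$, where
\begin{equation}
M_{\rm rec}^2\equiv s-\frac{Q^2}{1-a}=M^2+\frac{\Delta}{1-a}.
\end{equation}
This variable depends only on the Higgs momentum. The $\bar N$ events peak in the corresponding variable with $a\leftrightarrow b$.

Coordinates across and along the ridge are
\begin{equation}
u=a+\frac bx,\qquad z=\frac au,\qquad da\,db=x\,u\,du\,dz .
\end{equation}
On the ridge and at leading power, $u=1$, $p_T^2=M^2z(1-z)$ and $Q^2=rs(1-z)$. Moreover, $2z-1$ is the cosine of the decay angle in the rest frame of $N$.

For $u-1$ of order $\gamma_0$, the first term of eq.~\eqref{eq:line} dominates. There $T\to2rp_T^2$ and $D\to M^4[(u-1)^2+\gamma^2]$, with $\gamma=2\gamma_0\sqrt{z(1-z)}$. We obtain
\begin{equation}
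\frac{d\sigma_N}{du\,dz}=\frac{r}{8}\,|\theta_\ell|^2\sigma_W\,\chi(z)\,f(u-1),\qquad
f(y)=\frac{\gamma^2}{2\,(y^2+\gamma^2)^{3/2}},
\label{eq:ridge}
\end{equation}
where $\chi=2(1-z)$ for a Dirac neutrino and $\chi=1$ for a Majorana neutrino. The function $f$ satisfies
\begin{equation}
\int f\,dy=1,\qquad \int f^2\,dy=\frac{3\pi}{32\gamma},\qquad \int f'^2\,dy=\frac{15}{16\gamma^2}\int f^2\,dy .
\label{eq:fint}
\end{equation}
Production by $s$-channel $Z$ exchange adds terms of order $1/s$ to $1/(\tau+m^2)$ and does not contribute at leading power. The background \eqref{eq:bkg} is smooth across the ridge, with
\begin{equation}
\frac{d\sigma_{\rm SM}}{du\,dz}\Big|_{u=1}=\sigma_B\,r\,\frac{1+r(1-z)}{z^2(1-z)} .
\label{eq:bridge}
\end{equation}

As a check, the two ridges add up to $\sigma(N\nu)\times\frac14$ with $\sigma(N\nu)=r|\theta_\ell|^2\sigma_W$. For $\sqrt s=3$~TeV, $M=2$~TeV and $|\theta_e|^2=10^{-4}$ this is $\sigma(N\nu)=6.05$~fb. Ref.~\cite{LL} finds $6.03$~fb.

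\section{Analysis}
\label{sec:ana}

\subsection{Analysis at the parton level}

\subsubsection{Definition of the significance}

The Higgs boson is a narrow scalar, so its decay carries no information on the production beyond $p$. Let $\sigma_S=\sigma_N+\sigma_{\bar N}$. If the events are counted with a weight $w(a,b)$, the Cauchy--Schwarz inequality bounds the significance:
\begin{equation}
\Sig_w^2=\Lum\,\frac{\big(\int w\,d\sigma_S\big)^2}{\int w^2\,d\sigma_{\rm SM}}\;\le\;\Lum\int\frac{(d\sigma_S)^2}{d\sigma_{\rm SM}}\equiv\Sig^2 .
\label{eq:CS}
\end{equation}
Equality holds for $w=d\sigma_S/d\sigma_{\rm SM}$, which is given by eqs.~\eqref{eq:line} and \eqref{eq:bkg}. The quantity $\Sig^2/|\theta_\ell|^4$ is also the Fisher information on $|\theta_\ell|^2$ at zero signal. In the Gaussian, background-dominated regime assumed here, no multivariate analysis of the same events does better. We consider statistical errors only, and use the unit
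\begin{equation}
\Sig_0^2=\Lum\,|\theta_\ell|^4\,\frac{\sigma_W^2}{\sigma_B}=\pi g^2\,\Lum\,|\theta_\ell|^4\,\frac{M^2}{m^4}.
\end{equation}

\subsubsection{Sensitivity to the sterile neutrino parameters}

\paragraph{The optimal significance:} At leading power,
\begin{equation}
\boxed{\;\Sig^2=\frac{3\pi^2g^2}{512}\;\Lum\,|\theta_\ell|^4\,\frac{M^3}{m_W^5}\,\sqrt r\;F(r)\;}
\label{eq:main}
\end{equation}
with $\rho=\sqrt{1+r}$, $\zeta=(\rho-1)/(\rho+1)$ and, for Dirac and Majorana neutrinos respectively,
\begin{equation}
F_D=\frac{\pi\,(6-2\zeta-2\zeta^2+\zeta^3)}{128\,(1+\rho)^2},\qquad
F_M=\frac{\pi\,(2+\zeta)}{32\,(1+\rho)^2}.
\label{eq:F}
\end{equation}
The limit on $|\theta_\ell|^2$ therefore scales as $\Lum^{-1/2}M^{-3/2}$ at fixed $x$. It does not depend on the other two mixing angles.

\paragraph{Derivation:} In the region \eqref{eq:fid}, $u$ is bounded and $p_T^2/s$ is bounded away from zero. Hence $D\ge c\,M^4[(u-1)^2+\gamma_0^2]$ for large $M/m$, and
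\begin{equation}
\frac{d\sigma_N}{da\,db}\le C\,|\theta_\ell|^2\sigma_W\,\frac{\gamma_0^2}{[(u-1)^2+\gamma_0^2]^{3/2}} .
\label{eq:dom}
\end{equation}
Here $c$ and $C$ are positive constants that depend on $x$ and $\eta$ but not on $M/m$. The background, in units of $\sigma_B$, converges uniformly to a positive continuous function. After the substitution $u=1+\gamma_0t$, dominated convergence therefore allows us to use eqs.~\eqref{eq:ridge} and \eqref{eq:bridge} in $\int(d\sigma_N)^2/d\sigma_{\rm SM}$. The $\bar N$ ridge contributes equally.

The two ridges cross at a non-zero angle, because $a+b/x$ and $b+a/x$ are independent coordinates for $x<1$. By eq.~\eqref{eq:dom}, their cross term in $\Sig^2$ is $O(\Sig_0^2)$, which is smaller than the diagonal terms by a factor $\gamma_0$. Thus
\begin{equation}
\frac{\Sig^2}{\Sig_0^2}=\frac r{32}\int dz\,\frac{\chi^2\,z^2(1-z)}{1+r(1-z)}\int f^2\,dy .
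\label{eq:master}
\end{equation}
Inserting eq.~\eqref{eq:fint} and letting $\eta\to0$ gives eq.~\eqref{eq:main}, with
\begin{equation}
F=\frac14\int_0^1dz\,\frac{\chi^2\,z^{3/2}(1-z)^{1/2}}{1+r(1-z)} .
\label{eq:Fint}
\end{equation}
This integral is evaluated in the Appendix. For a finite $\eta$, only its range changes.

\subsubsection{Comparison with kinematic cuts}

A selection whose boundaries are fixed in units of $\sqrt s$ keeps a signal of order $|\theta_\ell|^2\sigma_W$ at most, and a background of order $\sigma_B$. It has $\Sig^2=O(\Sig_0^2)$, and its limit on $|\theta_\ell|^2$ scales at best as $M^{-1}$. The advantage of the peak thus grows as $\sqrt{M/m_W}$.

For the threshold cut $p_T>p_0$ of refs.~\cite{Das,LL}, the signal acceptance is $(1-4p_0^2/M^2)^{1/2}$ for either $\chi$. The background is $4x\sigma_BI(\xi_0)$, where $\xi_0=2p_0/\sqrt s$ and $I$ is given in eq.~\eqref{eq:I}. Therefore
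\begin{equation}
\frac{\Sig_{\rm cut}^2}{\Sig_0^2}=\frac{r^2\,(1-4p_0^2/M^2)}{64\,x\,I(\xi_0)} .
\label{eq:cut}
\end{equation}
For example, take a Dirac neutrino with $M=5$~TeV at $\sqrt s=10$~TeV. The cut $p_0=2$~TeV gives $\Sig_{\rm cut}^2=0.0023\,\Sig_0^2$, whereas $\Sig^2=0.026\,\Sig_0^2$.

A fit to the whole $p_T$ spectrum would recover part of the difference, but not the scaling. With $t=1-2p_T/M$, the normalised signal density is $(2t)^{-1/2}$ for $\gamma_0\ll t\ll1$. The background density is $8\sigma_BK(\sqrt x)$, with $K$ from eq.~\eqref{eq:K}. To logarithmic accuracy, the fit gives $\Sig_0^2\,r^2\ln(M/m)/[256K(\sqrt x)]$. This is $0.007\,\Sig_0^2$ in our example.

\subsubsection{Mass and nature of the heavy neutrino}

\paragraph{Mass:} At fixed Higgs momentum, $\partial u/\partial\ln M=-2(1-z)$ on the ridge. This shift dominates the $M$ dependence of the signal. Since $f'$ is odd, it is uncorrelated with the normalisation. By eq.~\eqref{eq:fint}, the Fisher information on $\ln M$ is
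\begin{equation}
\Big(\frac{M}{\delta M}\Big)^2=\frac{15\,\Sig^2}{16\gamma_0^2}\;\overline{\Big(\frac{1-z}{z}\Big)},
\end{equation}
where the bar denotes the average with the integrand of eq.~\eqref{eq:Fint}. For $r=0$ this average is $7/3$ (Dirac) or $1$ (Majorana). For $r>0$ it is smaller by at most a factor $1+r$. Hence, at the parton level,
\begin{equation}
\delta M\le\sqrt{\tfrac{16}{15}\,r(1+r)}\;\frac{m_W}{\Sig}<1.5\,\frac{m_W}{\Sig}.
\end{equation}

\paragraph{Dirac or Majorana:} The two cases have the same $p_T$ spectrum at leading power, but differ along the ridge. Suppose that one is true and the other is fitted with a free normalisation. The wrong hypothesis is then rejected with significance $\Sig\sin\psi$, where $\psi$ is the angle between the two signals in the scalar product defined by eq.~\eqref{eq:CS}. Let $F_{DM}$ be eq.~\eqref{eq:Fint} with $\chi^2$ replaced by $2(1-z)$. With its value from the Appendix,
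\begin{equation}
\sin^2\psi=1-\frac{F_{DM}^2}{F_DF_M}=\frac{3+2\zeta}{12+2\zeta-6\zeta^2+\zeta^4}\ge\frac14 .
\end{equation}
A $5\sigma$ signal thus decides between the two cases at $2.5\sigma$ or more, although no lepton is observed. The corresponding test for $N\to\ell W$ was studied in refs.~\cite{Kwok,MRZ3}.

\subsection{Analysis with a finite detector resolution}

\subsubsection{Detector model and a bound on the significance}

We assume that the direction of the Higgs jet is measured exactly, and that its energy has a Gaussian error of relative size $\delta\ll1$. We also assume a constant signal efficiency $\epsilon_S$, and a total selected background equal to $\epsilon_B$ times eq.~\eqref{eq:bkg}. The factor $\epsilon_B$ includes reducible processes. Every $\Sig^2$ is then multiplied by $\epsilon=\epsilon_S^2/\epsilon_B$, which cancels when two analyses are compared.

An energy error rescales $u$ and leaves $z$ unchanged. To leading order in $\delta$ and $\gamma_0$, it replaces $f$ in eq.~\eqref{eq:master} by its convolution $f_\delta$ with a Gaussian of width $\delta$. The optimal significance then obeys
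\begin{equation}
\frac{\Sig^2}{\epsilon\,\Sig_0^2}\ge
\begin{cases}
\dfrac{\pi}{5120}\,\dfrac{r}{(1+\frac47r)\,\big(\frac67\gamma_0^2+\frac{15}8\delta^2\big)^{1/2}}&\text{(Dirac)},\\[4mm]
\dfrac{\pi}{4096}\,\dfrac{r}{(1+\frac25r)\,\big(\frac45\gamma_0^2+\frac{15}8\delta^2\big)^{1/2}}&\text{(Majorana)}.
\end{cases}
\label{eq:res}
\end{equation}

\paragraph{Derivation:} The identity
\[
f(y)=\int_0^\infty dq\,e^{-q}\sqrt{\frac{q}{\pi\gamma^2}}\;e^{-qy^2/\gamma^2}
\]
shows that $f$ is a mixture of centred Gaussians. Draw two variances $V,V'$ independently from this mixture, set $X=(V+V')^{-1/2}$, and denote the expectation by $\mathbb E$. Gaussian integration gives
\[
\int f_\delta^2=\frac{\mathbb E\big[X(1+2\delta^2X^2)^{-1/2}\big]}{\sqrt{2\pi}},\qquad
\int f^2=\frac{\mathbb E[X]}{\sqrt{2\pi}},\qquad
\int f'^2=\frac{\mathbb E[X^3]}{\sqrt{2\pi}} .
\]
The function $(1+2\delta^2X^2)^{-1/2}$ is convex in $X^2$. Jensen's inequality with the weight $X/\mathbb E[X]$, together with eq.~\eqref{eq:fint}, yields
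\begin{equation}
\int f_\delta^2\,dy\ge\frac{3\pi}{32}\Big(\gamma^2+\frac{15}8\delta^2\Big)^{-1/2}.
\end{equation}
We insert this in eq.~\eqref{eq:master} and apply Jensen's inequality again, now with the weight $\chi^2z^2(1-z)$ and the jointly convex function $X_1^{-1}X_2^{-1/2}$. Here $X_1=1+r(1-z)$ and $X_2=\gamma^2+\frac{15}{8}\delta^2$. The integral of the weight, the mean of $1-z$ and the mean of $4z(1-z)$ are $(\frac1{15},\frac47,\frac67)$ in the Dirac case and $(\frac1{12},\frac25,\frac45)$ in the Majorana case. This proves eq.~\eqref{eq:res}.

\subsubsection{Future lepton collider sensitivities}

\paragraph{CLIC at 3 TeV:} Table~\ref{tab:clic} compares the peak analysis with the selection of ref.~\cite{LL}, at the three benchmark masses of that study. Both analyses are evaluated in the same model. The limit on $|\theta_e|^2$ improves by a factor $\Sig/\Sig_{\rm cut}$, which is 2.4--2.6 at the parton level and exceeds 1.8 for $\delta=3\%$. Applied to the published limit $5.1\times10^{-6}$ at $M=2$~TeV, the latter gain gives about $2.7\times10^{-6}$.\footnote{This number inherits the normalisation of ref.~\cite{LL}. Their mono-Higgs signal before cuts, 1.55~fb, exceeds one quarter of their production cross section with beam effects, 4.95~fb, and we could not reproduce it. The gain factors do not depend on the normalisation.}

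\begin{table}[h]
\centering
\begin{tabular}{|cc|ccc|ccc|}
\hline
& & & & & \multicolumn{3}{c|}{gain $\Sig/\Sig_{\rm cut}$}\\
$M$ [TeV] & $p_0$ [GeV] & $I(\xi_0)$ & $10^3\Sig_{\rm cut}^2/\Sig_0^2$ & $10^3\Sig^2/\Sig_0^2$ & $\delta=0$ & $\delta=3\%$ & $\delta=5\%$\\
\hline
1.0 & 350 & 42.0 & 1.35 & 8.11 & 2.5 & $>2.1$ & $>1.9$\\
1.5 & 550 & 8.05 & 2.02 & 11.6 & 2.4 & $>1.9$ & $>1.6$\\
2.0 & 700 & 2.75 & 2.01 & 14.0 & 2.6 & $>1.8$ & $>1.5$\\
\hline
\end{tabular}
\caption{Gain over the missing transverse energy cuts $p_0$ of ref.~\cite{LL}, for a Majorana neutrino at $\sqrt s=3$~TeV, from eqs.~\eqref{eq:main}, \eqref{eq:cut} and \eqref{eq:res}. The fifth column is for $\delta=0$.}
\label{tab:clic}
\end{table}

The cut flow of ref.~\cite{LL} offers a test of our detector model. For the three cuts, eq.~\eqref{eq:bkg} gives 17.7, 3.40 and 1.16~fb before the Higgs decay. Their simulated $h\nu\bar\nu$ backgrounds are 9.0, 1.86 and 0.69~fb, a nearly constant fraction of 0.5--0.6. Their total backgrounds are larger than these by factors of 1.5, 1.7 and 1.9. The assumed proportionality therefore holds to about 20\% for these integrated rates, with $\epsilon\approx0.3$.

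\paragraph{Muon collider at 10 TeV:} Table~\ref{tab:muc} lists the $2\sigma$ limits for $\Lum=10~{\rm ab}^{-1}$. They lie in the range projected for $N\to\ell W$ \cite{Kwok,LLL}, and come from a statistically independent sample. We do not claim that the mono-Higgs channel surpasses that one, since the detector assumptions differ.

\begin{table}[h]
\centering
\begin{tabular}{|l|ccc|}
\hline
$M$ [TeV] & 3 & 5 & 7\\
\hline
parton level, $\epsilon=1$, $\delta=0$ & 4.7 & 2.2 & 1.4\\
$h\to b\bar b$ only, $\epsilon=0.58$, $\delta=3\%$ & $\le8.9$ & $\le5.5$ & $\le4.5$\\
with tagging losses and fakes, $\epsilon=0.2$, $\delta=3\%$ & $\le16$ & $\le9.3$ & $\le7.6$\\
\hline
\end{tabular}
\caption{The value of $10^7|\theta_\mu|^2$ at which $\Sig=2$, for a Dirac neutrino at $\sqrt s=10$~TeV with $10~{\rm ab}^{-1}$. The values of $\epsilon$ and $\delta$ in the last two rows are assumptions.}
\label{tab:muc}
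\end{table}

\subsubsection{Effects that are not included}

The tables are tree-level, leading-power projections. The first correction in $m_W^2$ to the $WW$ fusion background is given in eq.~\eqref{eq:nlp}. At $z=1/2$ it amounts to 5--10\% for the points of table~\ref{tab:clic}, and to less than 3\% for those of table~\ref{tab:muc}. The Higgs mass adds corrections of order $m_h^2/M^2$. We keep $x\le1/2$ because, closer to threshold, mismeasured Higgs strahlung events would leak into the ridge.

Collinear beam radiation moves the ridge less than one might expect. If the beam that converts into $N$ keeps an energy fraction $\kappa$, a forward $N$ has momentum $\kappa p_1+(x/\kappa)p_2$, whatever the other beam has lost. Then
\begin{equation}
u=\kappa z+\frac{1-z}{\kappa}=1+(1-\kappa)(1-2z)+O\big((1-\kappa)^2\big),
\end{equation}
where $z$ is defined by the true decay angle. The shift vanishes to first order for central decays, which carry the largest weight. Still, beamstrahlung at CLIC will reduce the gains in table~\ref{tab:clic} by an amount that we have not computed. Electroweak loop corrections, non-Gaussian jet energy tails and systematic errors are also left to a full simulation.

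\section{Summary and conclusions}
\label{sec:concl}

Resonant mono-Higgs production contains a mass peak that can be reconstructed from the Higgs momentum alone. Its line shape is given by eq.~\eqref{eq:line}, and its relative width is of order $m_W/M$.

At tree level and leading power, eq.~\eqref{eq:main} is the best sensitivity that any analysis of this channel can reach in the fiducial region, and an explicit event weight attains it. It changes the scaling of the limit on $|\theta_\ell|^2$ from $M^{-1}$ to $M^{-3/2}$, until the detector resolution takes over as in eq.~\eqref{eq:res}. At 3~TeV and with a 3\% resolution, it improves on the selection of ref.~\cite{LL} by about a factor of two. At 10~TeV it makes the channel comparable to $N\to\ell W$. At the energies of ref.~\cite{ACF} the ridge is broad, and we claim no numerical gain there.

The same events measure the heavy neutrino mass and test its Dirac or Majorana nature. Both measurements have so far been reserved for decays with a charged lepton.

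\appendix
\section*{Appendix: cross sections and integrals}

\paragraph{The SM distribution:} The exact result is known \cite{AMP,KKZ}. We rederive it in a form suited to the expansion. Give the two $W$ propagators separate squared masses $\mu_1$ and $\mu_2$. In the rest frame of $Q$,
\[
\tau_1=\tfrac B2(1+\vec n\cdot\vec n_1),\qquad \tau_2=\tfrac A2(1-\vec n\cdot\vec n_2),\qquad \tfrac12AB(1+\vec n_1\cdot\vec n_2)=sp_T^2,
\]
where $\vec n$ and $\vec n_i$ are the directions of $k_2$ and $p_i$. One Feynman parameter and the formula $\langle(E+\vec V\cdot\vec n)^{-2}\rangle=1/(E^2-\vec V^2)$ give
\begin{equation}
G\equiv\Big\langle\frac1{(\tau_1+\mu_1)(\tau_2+\mu_2)}\Big\rangle=\int_0^\infty\frac{dt}{P_1t^2+Ht+P_2}
=\frac{1}{H\sqrt{1-4\varepsilon}}\ln\frac{1+\sqrt{1-4\varepsilon}}{1-\sqrt{1-4\varepsilon}},
\end{equation}
with
\[
P_1=\mu_1(B+\mu_1),\quad P_2=\mu_2(A+\mu_2),\quad H=sp_T^2+A\mu_1+B\mu_2+2\mu_1\mu_2,\quad \varepsilon=\frac{P_1P_2}{H^2}.
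\]
With $\partial_i=\partial/\partial\mu_i$, eqs.~\eqref{eq:ps} and \eqref{eq:MWW} become
\begin{equation}
\frac{d\sigma_{WW}}{da\,db}=\frac{g^6m^2}{1024\pi^3}\,\big[(A+m^2)\partial_2+1\big]\big[(B+m^2)\partial_1+1\big]\,G\,\Big|_{\mu_1=\mu_2=m^2}.
\end{equation}
Let $\Lambda=-\ln\varepsilon$. Then $HG=\Lambda+2\varepsilon(\Lambda-1)+O(\varepsilon^2\Lambda)$. The coefficient of $\Lambda$ and the remainder are analytic at $\varepsilon=0$, so the expansion may be differentiated term by term. At $\mu_i=m^2$, and up to terms of order $m^2\Lambda$,
\begin{align}
\partial_1\partial_2G&=\frac{A+B}{m^2H^2}+\frac{10-2\Lambda}{H^2}+\frac{4(\Lambda-3)AB}{H^3},\\
(B+m^2)\,\partial_1G&=-\frac{B}{m^2H}-\frac2H+\frac{(2-\Lambda)AB}{H^2},
\end{align}
and likewise for $\partial_2$ with $A\leftrightarrow B$. Using $AB=s(Q^2+p_T^2)$ and setting $\omega=1+Q^2/p_T^2$, the sum is
\begin{equation}
\frac{d\sigma_{WW}}{da\,db}=\frac{g^6}{1024\pi^3}\left\{\frac{(2-a-b)\,Q^2}{[p_T^2+(2-a-b)m^2]^2}+\frac{m^2(2\omega-1)}{s\,p_T^2}\big[(2\omega-1)\Lambda-6\omega+4\big]+O\Big(\frac{m^4\Lambda}{s^3}\Big)\right\},
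\label{eq:nlp}
\end{equation}
where $\Lambda\simeq\ln\{p_T^4/[m^4(1-a)(1-b)]\}$. The leading term is eq.~\eqref{eq:bkg}.

\paragraph{The background above a threshold:} Put $\xi=2p_T/\sqrt s=1/\cosh Y$, so that $a+b=\xi\cosh y$ for the Higgs rapidity $y$. Integrating eq.~\eqref{eq:bkg} over $|y|<Y$ gives $d\sigma_{\rm SM}/d\xi=8x\sigma_BK(\xi)/\xi^3$, with
\begin{equation}
K(\xi)=\int_{-Y}^Ydy\,(1-\xi\cosh y)(2-\xi\cosh y)=(4+\xi^2)\,Y-5\sqrt{1-\xi^2}.
\label{eq:K}
\end{equation}
For $\xi_0=1/\cosh Y_0$ and $q=e^{-2Y_0}$,
\begin{align}
I(\xi_0)=\int_{\xi_0}^1\frac{2K}{\xi^3}\,d\xi
={}&2Y_0\cosh2Y_0-\tfrac72\sinh2Y_0+5Y_0+Y_0^2\nonumber\\
&+2Y_0\ln(1+q)-{\rm Li}_2(-q)-\frac{\pi^2}{12}.
\label{eq:I}
\end{align}

\paragraph{The integrals along the ridge:} Substitute $z=(1+\cos\phi)/2$, so that
\[
\frac1{1+r(1-z)}=\frac1\rho\Big(1+2\sum_{n\ge1}\zeta^n\cos n\phi\Big).
\]
The remaining factors in $F_D$, $F_M$ and $F_{DM}$ are $\frac1{32}$ times $\sin^4\phi\,(1-\cos\phi)$, $\sin^2\phi\,(1+\cos\phi)$ and $\sin^4\phi$, respectively. The integral over $0<\phi<\pi$ replaces each $\cos n\phi$ in their Fourier expansions by $\pi\zeta^n/\rho$. With $1-\zeta^2=4\rho/(1+\rho)^2$, this gives eq.~\eqref{eq:F} and
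\begin{equation}
F_{DM}=\frac{\pi\,(3-\zeta^2)}{64\,(1+\rho)^2}.
\end{equation}

\end{document}
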